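\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\pet}{\operatorname{pet}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tw}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Thresholds of cotangent bundles]{Fujita-type bounds for pseudo-effective thresholds of cotangent bundles}
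\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudo-effective threshold of the cotangent bundle of a polarized $n$-fold has no bound in terms of $n$ alone when $n\geq 2$, and we determine its largest possible order of growth. On a variety $X$ of general type, the threshold with respect to $K_X$ is at most $C(n)\vol(K_X)^{-1/(2n-1)}$, and this exponent is optimal.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties are complex. This paper determines how much one has to twist the cotangent bundle of a smooth projective variety in order to obtain symmetric differentials. For a big divisor $L$ on a smooth projective $n$-fold $X$, let $\pet(\Omega_X;L)$ be the least $t\geq 0$ such that $\Omega_X\tw{tL}$ is pseudo-effective (see Definition \ref{def: pet}). If $L$ is very ample, then $\Omega_X(2L)$ is globally generated, so this threshold is at most $2$. If $L$ is only an ample Cartier divisor, the determinant of $\Omega_X$ still obeys a uniform bound, since $K_X+(n+1)L$ is nef. This leads to the following question of Fujita type.

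\begin{problem}\label{prob: Fujita}
Is $\pet(\Omega_X;L)$ bounded in terms of $n$ for all ample Cartier divisors $L$? If not, how large can it be compared with the canonical class?
\end{problem}

We answer the first question negatively, and the second up to constants depending on $n$.

\begin{theorem}\label{thm: polarized}
For each $n\geq 2$ there are constants $C(n), c(n)>0$ with the following properties.
\begin{enumerate}
\item Let $L$ be a nef and big Cartier divisor on a smooth projective $n$-fold $X$. If $\tau\geq 1$ and $\tau L-K_X$ is pseudo-effective, then
\[
\pet(\Omega_X;L)\leq C(n)\left(\frac{\tau^{n-1}}{L^n}\right)^{\frac1{2n-1}}.
\]
\item For arbitrarily large integers $\tau$, there are a smooth projective $n$-fold $X$ and an ample Cartier divisor $L$ with $L^n=1$, $K_X\sim\tau L$ and
\[
\pet(\Omega_X;L)\geq c(n)\,\tau^{\frac{n-1}{2n-1}}.
\]
\end{enumerate}
\end{theorem}

A uniform bound does hold after adding an arbitrarily small multiple of $K_X$. Here $L$ may also be pulled back from the base of a fibration.

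\begin{theorem}\label{thm: epsilon}
Let $f\colon X\to Z$ be a surjective morphism with connected fibers from a smooth projective variety to a normal projective variety of dimension $r\geq1$. Assume that $f$ is birational, or that its general fiber has pseudo-effective canonical class. Let $L$ be the pullback of a nef and big Cartier divisor on $Z$, and let $0<\epsilon\leq 1$. Then $\Omega_X\tw{\epsilon K_X+tL}$ is pseudo-effective for
\[
t\geq r^2+r+1+4(r+3)\,\epsilon^{-\frac{r-1}{r}}.
\]
For every $r\geq 2$ the order $\epsilon^{-(r-1)/r}$ is optimal as $\epsilon\to0$, already when $X=Z$ and $L$ is ample.
\end{theorem}

For the canonical polarization, the threshold tends to zero as the volume grows. No condition on Chern numbers is needed.

\begin{theorem}\label{thm: general type}
Let $n\geq 2$, and let $I\subseteq[0,1]\cap\Qq$ satisfy the descending chain condition. There is a constant $C(n,I)$ such that
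\[
\pet(\Omega_X;K_X+\Delta)\leq C(n,I)\,\vol(K_X+\Delta)^{-\frac{1}{2n-1}}
\]
whenever $X$ is a smooth projective $n$-fold, $(X,\Delta)$ is log canonical with coefficients in $I$, and $K_X+\Delta$ is big. The exponent is optimal, already when $\Delta=0$ and $K_X$ is ample.
\end{theorem}

All three upper bounds follow from one criterion, which involves only volumes.

\begin{theorem}\label{thm: main}
Let $X$ be a smooth projective variety of dimension $n\geq 1$, and let $M$ be a divisor such that $|M|$ defines a generically finite map. Let $A$ be a big $\Qq$-divisor and $R\geq 0$ a real number such that $RA-(K_X+(n+1)M)$ is pseudo-effective. If
\[
\vol(A)>4^n\big((R+1)^n-R^n\big),
\]
then $H^0(X,S^j\Omega_X(jA))\neq0$ for some $j>0$ with $jA$ integral.
\end{theorem}

Let us compare these statements with earlier work. We have not found Problem \ref{prob: Fujita} stated in this generality in the literature, but several cases and relatives of it have been studied. H\"oring \cite{Hor12} proved that $\Omega_X(L)$ is generically nef unless $(X,L)$ is birationally a scroll. That result concerns restrictions to general curves, and Theorem \ref{thm: polarized}(2) shows that it has no analogue for pseudo-effectivity. For very ample $L$, twisted symmetric differentials on subvarieties of small codimension were studied by Sakai \cite{Sak79}, Br\"uckmann--Rackwitz \cite{BR90}, Schneider \cite{Sch92} and Bogomolov--De Oliveira \cite{BdO08}. The threshold was estimated on K3 surfaces by Gounelas--Ottem \cite{GO20}, and on hyperk\"ahler manifolds by Anella--H\"oring \cite{AH21}. On a minimal surface of general type, Bogomolov's Riemann--Roch argument \cite{Bog77} shows that $\Omega_X\tw{tK_X}$ is big when $t\geq0$ and $(1+3t+3t^2)c_1^2>c_2$. This bound depends only on $c_2/c_1^2$, and so it does not improve with the volume. For arbitrary $X$, the only bounds known to us come from a pencil in an adjoint or pluricanonical system. They are linear in $\tau$ in Theorem \ref{thm: polarized}, and constant in Theorem \ref{thm: general type}.

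\medskip

To prove Theorem \ref{thm: main}, we count sections on $X\times X$ that vanish along the diagonal. Counts of this kind are standard in Diophantine approximation, and a direct one gives the exponent $1/(2n)$. We reach $1/(2n-1)$ by estimating only the number of sections that are gained by twisting (Lemma \ref{le: difference}). In Theorem \ref{thm: epsilon}, we pass to the base of the fibration by Nakayama's subadditivity theorem, as Li did for thresholds of adjoint divisors \cite[Section 3]{Li18}. The lower bounds come from weighted complete intersections in the sense of Mori \cite{Mor75}, to which we adapt the resolution argument of \cite{Sak79, BR90}.

\medskip

Section \ref{sec: preliminaries} fixes the notation and states the results that we quote. Section \ref{sec: proofs} contains the proofs of the upper bounds, followed by the examples.

\section{Preliminaries}\label{sec: preliminaries}

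In this section, $X$ is a smooth projective variety of dimension $n\geq 1$.

\subsection{Twisted cotangent bundles and their thresholds.}

Let $p\colon\Pp(\Omega_X)\to X$ be the bundle of one-dimensional quotients of $\Omega_X$, and let $\zeta$ be its tautological class. Thus $p_*\Oo(j\zeta)=S^j\Omega_X$ for $j\geq0$.

\begin{definition}\label{def: pet}
For an $\Rr$-divisor $A$, we call $\Omega_X\tw{A}$ \emph{pseudo-effective} (resp. \emph{big}) if $\zeta+p^*A$ is so. For a $\Qq$-divisor $A$, we call $\Omega_X\tw{A}$ \emph{effective} if $H^0(X,S^j\Omega_X(jA))\neq 0$ for some $j>0$ with $jA$ integral. For a big $\Qq$-divisor $L$, we set
\[
\pet(\Omega_X;L)\coloneqq\inf\{t\in\Rr_{\geq0}\mid \Omega_X\tw{tL}\text{ is pseudo-effective}\}.
\]
\end{definition}

Pseudo-effectivity of $\Omega_X\tw A$ is a closed condition on $A$. It is preserved when a pseudo-effective divisor is added to $A$.

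\begin{lemma}\label{le: functorial}
Let $g\colon X'\to X$ be a surjective morphism of smooth projective varieties.
\begin{enumerate}
\item If $\Omega_X\tw A$ is effective, then so is $\Omega_{X'}\tw{g^*A}$.
\item If $g$ is birational and $D$ is a divisor on $X'$, then $H^0(X',S^j\Omega_{X'}(D))$ injects into $H^0(X,S^j\Omega_X(g_*D))$.
\item Let $A$ be a big $\Qq$-divisor. If $H^0(X,S^j\Omega_X(kA))\neq0$ for some $j\geq 1$ and $0\leq k\leq j$ with $kA$ integral, then $\Omega_X\tw A$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $g^*\Omega_X\to\Omega_{X'}$ is injective. For (2), restrict a section to the open set over which $g$ is an isomorphism. The complement of this set in $X$ has codimension at least two, so the section extends to $X$. For (3), multiply the $l$-th power of a nonzero section by a nonzero section of $l(j-k)A$, where $l$ is sufficiently divisible.
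\end{proof}

\subsection{Volumes and generically finite linear systems.}

For a big $\Qq$-divisor $A$, the volume $\vol(A)$ is the limit of $n!\,h^0(X,kA)/k^n$ over sufficiently divisible $k$. We use Fujita's approximation theorem in the following form \cite[Section 11.4]{Laz04}. For every $\eta>0$, there are a birational morphism $\pi\colon X'\to X$ from a smooth projective variety and a semi-ample $\Qq$-divisor $A'$ on $X'$ such that $\pi^*A-A'\geq0$ and $\vol(A')>\vol(A)-\eta$.

The next lemma is due to Ein, K\"uchle and Lazarsfeld.

\begin{lemma}[\cite{EKL95}]\label{le: EKL}
If $L$ is a nef and big Cartier divisor on $X$, then the system $|K_X+(n^2+n+1)L|$ defines a generically finite map.
\end{lemma}

\begin{proof}
Let $\sigma$ be the blow-up of a very general point $x$, with exceptional divisor $E$. By \cite[Theorem 1]{EKL95}, the Seshadri constant of $L$ at $x$ is at least $1/n$, so $n\sigma^*L-E$ is nef. Hence $(n+1)(n\sigma^*L-E)+\sigma^*L$ is nef and big. By the Kawamata--Viehweg vanishing theorem, $K_X+(n^2+n+1)L$ generates $1$-jets at $x$.
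\end{proof}

\begin{theorem}[{\cite[Theorem 1.3]{HMX14}}]\label{thm: HMX}
Let $I\subseteq[0,1]$ satisfy the descending chain condition. There is a positive integer $m=m(n,I)$ such that $|\lfloor m(K_X+\Delta)\rfloor|$ defines a birational map whenever $(X,\Delta)$ is a projective log canonical pair of dimension $n$, with coefficients in $I$ and with $K_X+\Delta$ big.
\end{theorem}

\subsection{Relative canonical divisors.}

Let $g\colon X\to Z$ be a surjective morphism of smooth projective varieties with connected general fiber $F$. Nakayama's subadditivity theorem gives
\[
\kappa_\sigma(K_{X/Z}+g^*Q)\geq\kappa_\sigma(K_F)+\kappa(Q)
\]
for every divisor $Q$ on $Z$. Since $\kappa_\sigma\geq0$ exactly for pseudo-effective divisors, the case $Q=0$ reads as follows.

\begin{theorem}[{\cite[Chapter V, Theorem 4.1]{Nak04}, \cite{Fuj20}}]\label{thm: Nakayama}
If $K_F$ is pseudo-effective, then so is $K_X-g^*K_Z$.
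\end{theorem}

The conclusion also holds when $g$ is birational, because then $K_X-g^*K_Z$ is effective.

\section{Proofs of the theorems}\label{sec: proofs}

We begin with two lemmas. The first embeds the cotangent bundle in a sum of line bundles.

\begin{lemma}\label{le: embedding}
Let $X$ be a smooth projective $n$-fold, and suppose that $|M|$ defines a generically finite map. Put $B=K_X+(n+1)M$. Then $H^0(X,\Omega_X(2M))\neq0$. Moreover, for all $0\leq j\leq k$ there is an injection
\[
S^j\Omega_X\hookrightarrow\Oo_X(kB)^{\oplus\binom{j+n-1}{n-1}}.
\]
\end{lemma}

\begin{proof}
Choose $s_0,\dots,s_n\in H^0(X,M)$ such that the functions $g_i=s_i/s_0$, $1\leq i\leq n$, are algebraically independent. In any local trivialization of $M$,
\[
s_0^{q+1}\,dg_1\wedge\dots\wedge dg_q=\sum_{i=0}^q(-1)^is_i\,ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_q .
\]
So the left side is a nonzero global section of $\Omega_X^q((q+1)M)$. The same holds for any $q$ of the functions $g_i$. The case $q=1$ gives the first assertion, and the case $q=n$ gives $H^0(X,B)\neq0$. The case $q=n-1$ gives sections $\omega_1,\dots,\omega_n$ of $\Omega_X^{n-1}(nM)$ which form a basis at the generic point. Hence
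\[
\Omega_X\to\Oo_X(B)^{\oplus n},\qquad\alpha\mapsto(s_0\,\alpha\wedge\omega_i)_{1\leq i\leq n},
\]
is an isomorphism at the generic point. Take its $j$-th symmetric power, and multiply by a nonzero section of $(k-j)B$.
\end{proof}

The second says that a free twist adds no more sections to a subsheaf than to the ambient sheaf.

\begin{lemma}\label{le: difference}
Let $\Ee\subseteq\Ff$ be torsion-free coherent sheaves on a projective variety, and let $G$ be a base point free Cartier divisor. Then
\[
h^0(\Ee(G))-h^0(\Ee)\leq h^0(\Ff(G))-h^0(\Ff).
\]
\end{lemma}

\begin{proof}
A general section $s$ of $G$ vanishes at none of the finitely many associated points of $\Ff/\Ee$. So multiplication by $s$ is injective on $\Ff/\Ee$, as it is on $\Ee$ and $\Ff$. In particular, if $v\in H^0(\Ff)$ and $sv\in H^0(\Ee(G))$, then $v\in H^0(\Ee)$. This means that
\[
H^0(\Ee(G))/sH^0(\Ee)\longrightarrow H^0(\Ff(G))/sH^0(\Ff)
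\]
is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $B=K_X+(n+1)M$. We assume that $\Omega_X\tw A$ is not effective, and we bound $\vol(A)$.

\medskip

\noindent Step 1. Fix $0<\eta<\vol(A)$ and a rational number $R'>R$. Choose $\pi\colon X'\to X$ and a semi-ample $A'\leq\pi^*A$ with $\vol(A')>\vol(A)-\eta$. Write $K_{X'}=\pi^*K_X+E$, where $E$ is effective and exceptional. The divisor $R'A-B$ is big. So for all sufficiently divisible $k>0$, the divisors $\frac k2A'$, $kA$ and $kR'A$ are integral, $|kA'|$ is base point free, and $|k(R'A-B)|$ is nonempty. We consider only such $k$.

Since $\pi_*A'\leq A$, parts (2) and (3) of Lemma \ref{le: functorial} give
\begin{equation}\label{eq: vanishing}
\begin{aligned}
H^0(X',S^j\Omega_{X'}(kA'))&=0\quad\text{for }j\geq k,\\
H^0(X',S^j\Omega_{X'})&=0\quad\text{for }j\geq1.
\end{aligned}
\end{equation}
Set $\Ee=\bigoplus_{j=0}^{k-1}S^j\Omega_{X'}$. It has rank $\rho=\binom{k+n-1}{n}$, and $h^0(\Ee)=1$.

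\medskip

\noindent Step 2. Filter the space
\[
H^0\big(X'\times X',\ \Oo(\tfrac k2A')\boxtimes\Oo(\tfrac k2A')\big)
\]
by the order of vanishing along the diagonal. Every nonzero section has finite order. The conormal bundle of the diagonal is $\Omega_{X'}$, so the $j$-th graded piece injects into $H^0(X',S^j\Omega_{X'}(kA'))$. By \eqref{eq: vanishing}, only the pieces with $j<k$ can be nonzero. Therefore
\begin{equation}\label{eq: lower}
h^0(X',\tfrac k2A')^2\leq h^0(\Ee(kA')).
\end{equation}

\medskip

\noindent Step 3. Apply Lemma \ref{le: embedding} to $X'$ and $\pi^*M$. As $K_{X'}+(n+1)\pi^*M=\pi^*B+E$, we obtain
\[
\Ee\hookrightarrow\Oo_{X'}(k\pi^*B+kE)^{\oplus\rho}\hookrightarrow\Ff\coloneqq\Oo_{X'}(kR'\pi^*A+kE)^{\oplus\rho}.
\]
Because $E$ is effective and exceptional and $A'\leq\pi^*A$, we have
\[
h^0(\Ff)=\rho\,h^0(X,kR'A),\qquad h^0(\Ff(kA'))\leq\rho\,h^0(X,k(R'+1)A).
\]
Lemma \ref{le: difference} with $G=kA'$ and \eqref{eq: lower} now give
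\[
h^0(X',\tfrac k2A')^2\leq1+\binom{k+n-1}{n}\Big(h^0(X,k(R'+1)A)-h^0(X,kR'A)\Big).
\]
Multiplying by $(n!)^2k^{-2n}$ and letting $k\to\infty$, we find
\[
4^{-n}\vol(A')^2\leq\big((R'+1)^n-R'^{\,n}\big)\vol(A).
\]
Let $\eta\to0$ and $R'\to R$. The result is $\vol(A)\leq4^n((R+1)^n-R^n)$, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{prop: threshold}
Let $X$ and $M$ be as in Theorem \ref{thm: main}. Let $L$ be a big $\Qq$-divisor, and let $\beta>0$ be such that $\beta L-(K_X+(n+1)M)$ and $\beta L-2M$ are pseudo-effective. Then
\[
\pet(\Omega_X;L)\leq t_0\coloneqq\left(\frac{n\,2^{3n-1}\beta^{n-1}}{\vol(L)}\right)^{\frac1{2n-1}}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{le: embedding}, $\Omega_X\tw{2M}$ is effective, so $\pet(\Omega_X;L)\leq\beta$. We may therefore assume that $t_0<\beta$. Take a rational $t\in(t_0,\beta)$, and put $A=tL$ and $R=\beta/t>1$. Then
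\[
4^n\big((R+1)^n-R^n\big)\leq4^nn(2R)^{n-1}=\frac{t_0^{2n-1}}{t^{n-1}}\vol(L)<t^n\vol(L)=\vol(A).
\]
So $\Omega_X\tw{tL}$ is effective by Theorem \ref{thm: main}. Let $t\to t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: polarized}(1)]
Put $m=n^2+n+1$ and $M=K_X+mL$. By Lemma \ref{le: EKL}, $|M|$ defines a generically finite map. Both $(\tau+m)L-M$ and $(\tau+m)L-K_X$ are pseudo-effective. Hence Proposition \ref{prop: threshold} applies with
\[
\beta=(n+2)(\tau+m)\leq(n+2)(m+1)\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: general type}]
Let $m=m(n,I)$ be given by Theorem \ref{thm: HMX}. Apply Proposition \ref{prop: threshold} with $L=K_X+\Delta$, $M=\lfloor mL\rfloor$ and $\beta=1+(n+1)m$. Its hypotheses hold because $K_X\leq L$, $M\leq mL$ and $\beta\geq 2m$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: epsilon}]
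Pseudo-effectivity is a closed condition, so we may assume that $\epsilon$ and $t$ are rational. Choose a resolution $Z'\to Z$, and a birational morphism $\pi\colon X'\to X$ from a smooth projective variety such that $f$ induces a morphism $g\colon X'\to Z'$. Let $L'$ be the pullback to $Z'$ of the given nef and big Cartier divisor, so that $g^*L'=\pi^*L$.

\medskip

\noindent Step 1. We first work on $Z'$. Put $m=r^2+r+1$, $M=K_{Z'}+mL'$ and $R=(r+2)/\epsilon$. By Lemma \ref{le: EKL}, $|M|$ defines a generically finite map. The divisor
\[
A\coloneqq\epsilon K_{Z'}+tL'=\epsilon M+(t-\epsilon m)L'
\]
is big, and
\[
RA-(K_{Z'}+(r+1)M)=\big(m+R(t-\epsilon m)\big)L'
\]
is pseudo-effective. Since $|M|\neq\emptyset$, $L'^{\,r}\geq1$ and $R+1\leq(r+3)/\epsilon$, we have
\begin{align*}
\vol(A)\geq(t-m)^r&\geq4^r(r+3)^r\epsilon^{-(r-1)}\\
&>4^rr(R+1)^{r-1}\geq4^r\big((R+1)^r-R^r\big).
\end{align*}
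By Theorem \ref{thm: main}, $\Omega_{Z'}\tw A$ is effective.

\medskip

\noindent Step 2. By parts (1) and (2) of Lemma \ref{le: functorial}, $\Omega_X\tw{\pi_*g^*A}$ is effective. The general fibers of $g$ and $f$ are smooth and birational to each other. So $K_{X'}-g^*K_{Z'}$ is pseudo-effective by Theorem \ref{thm: Nakayama}. It follows that
\[
\epsilon K_X+tL-\pi_*g^*A=\epsilon\,\pi_*(K_{X'}-g^*K_{Z'})
\]
is pseudo-effective, and hence so is $\Omega_X\tw{\epsilon K_X+tL}$.
\end{proof}

One family of varieties gives all three lower bounds.

\begin{example}\label{eg: sharp}
Let $n\geq2$ and $N=2n-1$. For an integer $q\geq N$, put
\[
p_i=1+(q+i)\,N!\qquad(1\leq i\leq N),
\]
and read the indices of the $p_i$ modulo $N$. These numbers are pairwise coprime. Indeed, a prime dividing two of them divides $(i-j)N!$, hence divides $N!$, which is impossible. Also $p_1\leq p_i\leq2p_1$. Define
\[
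a_0=1,\qquad a_i=p_ip_{i+1}\cdots p_{i+n-2}\quad(1\leq i\leq N),\qquad d=p_1\cdots p_N .
\]
Each $p_l$ divides exactly $n-1$ of the $a_i$ and is coprime to the others. In particular, $a_0\cdots a_N=d^{n-1}$.

Choose an $(n-1)\times2n$ matrix $(c_{li})$ all of whose maximal minors are nonzero. Let $V\subset\Cc^{2n}$ be the subscheme
\[
\sum_{i=0}^Nc_{li}\,x_i^{d/a_i}=0\qquad(1\leq l\leq n-1),
\]
and put $V^*=V\setminus\{0\}$. Let $\Cc^*$ act with weight $a_i$ on $x_i$.

Any $n-1$ columns of the matrix are independent. So each point of $V^*$ has at least $n$ nonzero coordinates. It follows that the Jacobian matrix has rank $n-1$ on $V^*$. It also follows that $\Cc^*$ acts freely on $V^*$, because no prime divides $n$ of the weights. The cone $V$ is a complete intersection of dimension $n+1$ which is smooth outside its vertex, so it is normal and irreducible. Thus
\[
X=V^*/\Cc^*\subset\Pp(a_0,\dots,a_N)
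\]
is a smooth projective $n$-fold, $V^*\to X$ is a $\Cc^*$-torsor, and $\Oo_X(1)=\Oo_X(L)$ for an ample Cartier divisor $L$.

We have $\bigoplus_kH^i(X,\Oo_X(k))=H^i(V^*,\Oo_{V^*})$. As $V$ is Cohen--Macaulay of dimension $n+1$, this is the coordinate ring of $V$ when $i=0$, and
\begin{equation}\label{eq: ACM}
H^i(X,\Oo_X(k))=0\qquad(1\leq i\leq n-1,\ k\in\Zz).
\end{equation}
The Hilbert series of $V$ gives $L^n=d^{n-1}/(a_0\cdots a_N)=1$.

The cotangent bundle of $V^*$ descends to a vector bundle $\widetilde\Omega$ on $X$. The Euler sequence and the conormal sequence are
\begin{gather}
0\to\Omega_X\to\widetilde\Omega\to\Oo_X\to0,\label{eq: Euler}\\
0\to\Oo_X(-d)^{\oplus(n-1)}\to\bigoplus_{i=0}^N\Oo_X(-a_i)\,dx_i\to\widetilde\Omega\to0.\label{eq: conormal}
\end{gather}
Hence $K_X\sim\tau L$ with $\tau=(n-1)d-\sum_ia_i$. Since $d/a_i\geq p_1^n$ for all $i$, we have $\tau\to\infty$ as $q\to\infty$. Moreover,
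\begin{equation}\label{eq: tau}
\tau\leq(n-1)(2p_1)^{2n-1}.
\end{equation}
\end{example}

\begin{proposition}\label{prop: lower}
In Example \ref{eg: sharp}, put $a=\min\{a_1,\dots,a_N\}$. Then $H^0(X,S^j\Omega_X(kL))=0$ for $j\geq1$ and $k<ja$. Consequently,
\[
\pet(\Omega_X;L)\geq a\geq p_1^{n-1}.
\]
\end{proposition}

\begin{proof}
Write \eqref{eq: conormal} as $0\to\mathcal A\to\mathcal B\to\widetilde\Omega\to0$. It yields the Koszul resolution
\[
\cdots\to{\textstyle\bigwedge^2}\mathcal A\otimes S^{j-2}\mathcal B\to\mathcal A\otimes S^{j-1}\mathcal B\to S^j\mathcal B\to S^j\widetilde\Omega\to0 .
\]
The term $\bigwedge^i\mathcal A\otimes S^{j-i}\mathcal B$ is a direct sum of powers of $\Oo_X(1)$, and it is zero for $i\geq n$. By \eqref{eq: ACM}, its twist by $\Oo_X(k)$ has vanishing $H^i$ for every $i\geq1$. So
\[
H^0(X,S^j\mathcal B(k))\to H^0(X,S^j\widetilde\Omega(k))
\]
is surjective.

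Let $\omega\in H^0(X,S^j\Omega_X(kL))$, and regard it as a section of $S^j\widetilde\Omega(k)$ by \eqref{eq: Euler}. By the surjectivity above, its pullback to $V^*$ has the form
\[
\sum_{|\alpha|=j}P_\alpha(x)\,dx_0^{\alpha_0}\cdots dx_N^{\alpha_N},
\]
where $P_\alpha$ is a weighted homogeneous polynomial of degree $k-\sum_ia_i\alpha_i$. If $\alpha_0=0$, this degree is at most $k-ja<0$, so $P_\alpha=0$. Thus every term is divisible by $dx_0$. The pullback of $\omega$ therefore restricts to zero on the slice $U=V\cap\{x_0=1\}$.

The slice $U$ is nonempty, because the column of $x_0$ is a linear combination of the other columns. Since $a_0=1$, it maps isomorphically onto the open subset $\{x_0\neq0\}$ of $X$. Hence $\omega=0$.

Finally, suppose that $\zeta+t\,p^*L$ is pseudo-effective for some $t<a$. The class $\zeta+t'p^*L$ is ample for $t'\gg0$, so it is big for every $t'>t$. A rational $t'\in(t,a)$ then gives a nonzero section of some $S^j\Omega_X(kL)$ with $k=jt'<ja$. This is impossible.
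\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: polarized}(2) and of the optimality statements]
Take $X$ and $L$ from Example \ref{eg: sharp} with $q$ large, so that $K_X\sim\tau L$ is ample. Proposition \ref{prop: lower} and \eqref{eq: tau} give
\[
\pet(\Omega_X;L)\geq c(n)\,\tau^{\frac{n-1}{2n-1}},\qquad c(n)=2^{1-n}(n-1)^{-\frac{n-1}{2n-1}} .
\]
This proves Theorem \ref{thm: polarized}(2). Since $\vol(K_X)=\tau^n$, it also gives
\[
\pet(\Omega_X;K_X)=\frac{\pet(\Omega_X;L)}{\tau}\geq c(n)\,\vol(K_X)^{-\frac1{2n-1}} .
\]
Here $\vol(K_X)\to\infty$ as $q\to\infty$, so the exponent in Theorem \ref{thm: general type} is optimal.

For Theorem \ref{thm: epsilon}, take $n=r$, and define $\gamma>0$ by $\gamma^{n}=4^{-n}(n-1)^{-1}$. As $q$ varies, $p_1$ runs through an arithmetic progression. So for every sufficiently small $\epsilon$ we can choose $q$ with
\[
\tfrac12\gamma\,\epsilon^{-1/n}\leq p_1\leq\gamma\,\epsilon^{-1/n}.
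\]
Then $\epsilon\tau\leq\frac12p_1^{n-1}$ by \eqref{eq: tau}. If $\Omega_X\tw{\epsilon K_X+tL}$ is pseudo-effective, Proposition \ref{prop: lower} gives $\epsilon\tau+t\geq p_1^{n-1}$. Hence
\[
t\geq\tfrac12\,p_1^{n-1}\geq2^{-n}\gamma^{n-1}\epsilon^{-\frac{n-1}{n}}.\qedhere
\]
\end{proof}

\begin{remark}
We have determined the exponents, but not the best constants. We also treat only symmetric powers. We do not know whether Theorem \ref{thm: epsilon} has an analogue for every Schur functor of $\Omega_X$.
\end{remark}

\end{document}
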